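\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\LARGE\bf Localized solutions inside the spectral bands\\ for periodic Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\small {\bf Abstract:}
We study the equation
$$-\Delta u+V(x)u=(I_\alpha\ast|u|^p)|u|^{p-2}u+\lambda u\quad\text{in }\R^N,$$
where $V$ is periodic and $(a,b)$ is a spectral gap of $-\Delta+V$. Let $\alpha\ge N-2$. If $p<2$, we prove that for every such $V$ there are infinitely many geometrically distinct solutions in $H^1(\R^N)$ for each $\lambda$ in an interval $(a-\eps_0,b)$, which overlaps the continuous spectrum. For widely spaced wells, entire bands are covered. If $p<2(2+\alpha)/N$, all solutions with $\lambda=a$ and finite interaction energy lie in $H^1(\R^N)$, and there is no bifurcation from infinity at $a$. In this range, which contains the Choquard--Pekar equation, this answers a question of Luo, Ruf and Tarsi. In dimension one, each statement fails at its limiting exponent.
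\end{minipage}
\end{center}

\section{Introduction}

This paper is concerned with what happens to the gap solutions of a periodic Choquard equation when their frequency reaches the spectrum. We consider
\begin{equation}\label{C}
-\Delta u+V(x)u=(I_\alpha\ast|u|^p)|u|^{p-2}u+\lambda u\quad\text{in }\R^N,
\end{equation}
where, throughout the paper,
$$N\ge1,\qquad 0<\alpha<N,\qquad \frac{N+\alpha}{N}<p<\frac{N+\alpha}{(N-2)_+},$$
and $I_\alpha(x)=|x|^{\alpha-N}$ is the Riesz kernel, whose normalizing constant has been scaled out. For $N=3$ and $\alpha=p=2$ this is the Choquard--Pekar equation of a polaron in a crystal; see \cite{MS2} for a survey. We write $H=-\Delta+V$ and assume:
\begin{itemize}
\item[$(V_1)$] $V\in C(\R^N)$ is $T$-periodic in each variable;
\item[$(V_2)$] $(a,b)$ is a bounded interval which does not meet $\sigma(H)$.
\end{itemize}
The case of interest is that of a spectral gap, $a,b\in\sigma(H)$. Since $\sigma(H)$ is a locally finite union of nondegenerate intervals \cite{RS}, it then contains a left neighbourhood of $a$.

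For \emph{local} nonlinearities, localized solutions exist for every $\lambda$ in a gap, and for small powers they bifurcate from zero at $b$, see \cite{KuS,HKS,KS}. At the opposite endpoint $a$, Bartsch and Ding \cite{BD} found solutions which vanish at infinity, without deciding whether they lie in $L^2$. Pankov \cite{P} conjectured that well localized solutions do not exist when $\lambda\in\sigma(H)$. In one dimension, formal expansions give algebraic tails at the edge \cite{AKP}, and the solutions continued numerically into a band acquire tails which do not decay \cite{DU}. In other models, solitons embedded in the continuous spectrum typically occur at isolated frequencies \cite{CMYK}.

For the \emph{nonlocal} equation \eqref{C}, solutions in a gap were obtained in \cite{BJS,A,QRT}. The dependence on $\lambda$ was studied, for $N\geq3$, by Luo, Ruf and Tarsi \cite{LRT}. They proved bifurcation from zero at $b$ for $p<1+\frac{2+\alpha}N$. For $\lambda=a$ they constructed solutions in $H^2_{loc}(\R^N)$ with finite interaction energy
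$$J(u):=\int_{\R^N}(I_\alpha\ast|u|^p)|u|^p\,dx .$$
They asked whether $H^1$-solutions exist at $a$, and how the gap solutions behave as $\lambda\to a^+$. They also showed that these must bifurcate from infinity if there is no nontrivial $H^1$-solution at $a$ \cite[Proposition 6.1]{LRT}. To our knowledge, no nontrivial $H^1$-solution of \eqref{C} with $\lambda\in\sigma(H)$ has been obtained so far.

\begin{definition}
A solution of \eqref{C} is a real function $u\in H^1_{loc}(\R^N)$ with $J(u)<\infty$ which satisfies \eqref{C} in the sense of distributions. Two solutions are geometrically distinct if they do not differ by a translation in $T\Z^N$.
\end{definition}

Our main result shows that for subquadratic exponents localized solutions persist beyond $a$. We use the condition
\begin{itemize}
\item[$(P)$] $\dfrac{2N}{N+2}<p<2$ \ and \ $(N-\alpha)(p-1)<p$.
\end{itemize}
If $\alpha\ge N-2$, it reduces to $p<2$. If $N\le4$, it holds for a nonempty interval of admissible $p$, whatever $\alpha$ is.

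\begin{theorem}\label{th1}
Assume $(V_1)$, $(V_2)$ and $(P)$. There is $\eps_0>0$, depending only on $N,\alpha,p$, on $b-a$ and on an upper bound for $\sup|V-a|$, such that for every $\lambda\in(a-\eps_0,b)$ equation \eqref{C} has infinitely many geometrically distinct solutions $u\in H^1(\R^N)$ with
\begin{equation}\label{dec}
|u(x)|\le C_u(1+|x|)^{-\frac{N-\alpha}{2-p}}.
\end{equation}
\end{theorem}

The exponent in \eqref{dec} is larger than $N$. It is the decay rate of the ground states of the autonomous problem below the spectrum \cite{MS1}. So the analogue of Pankov's conjecture for \eqref{C} fails on a whole interval of frequencies, and for every periodic potential with a gap. Since $\eps_0$ does not depend on the period, complete bands can be covered.

\begin{corollary}\label{cor}
Assume $(P)$, let $V_0\in C_c(\R^N)$ and $\Lambda<0$, and put $V=\sum_{j\in\Z^N}V_0(\cdot-Tj)$. If $T$ is large, the conclusion of Theorem \ref{th1} holds for every $\lambda\le\Lambda$. In particular, it holds throughout the bands generated by the eigenvalues of $-\Delta+V_0$ below $\Lambda$.
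\end{corollary}

We next turn to the point $a$ itself, for a larger range of exponents.

\begin{definition}
We say that there is bifurcation from infinity at $a$ if there are solutions $u_n\in H^1(\R^N)$ of \eqref{C} with $\lambda=\lambda_n\to a^+$, $\sup_nJ(u_n)<\infty$ and $\|u_n\|_{H^1}\to\infty$.
\end{definition}

The action of an $H^1$-solution is $\frac{p-1}{2p}J(u)$. Thus the bound on $J$ only excludes blow-up caused by passing to higher and higher critical levels. Put
$$p_*:=\frac{2(2+\alpha)}{N}.$$

\begin{theorem}\label{th2}
Assume $(V_1)$, $(V_2)$, and either $(P)$ or $2\le p<p_*$. (For $\alpha\ge N-2$, this means $p<p_*$.)
\begin{itemize}
\item[$(i)$] For all $\lambda_0\in(a,b)$ and $E>0$ there is $C>0$ such that every solution with $\lambda\in[a,\lambda_0]$ and $J(u)\le E$ belongs to $H^1(\R^N)$ and satisfies $\|u\|_{H^1}\le C$. Hence there is no bifurcation from infinity at $a$.
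\item[$(ii)$] There are nontrivial solutions $u_\lambda$, $\lambda\in(a,b)$, with $\sup_\lambda J(u_\lambda)<\infty$. Along a sequence $\lambda_n\to a^+$ and up to translations, any such family converges weakly in $H^1(\R^N)$ to a nontrivial solution with $\lambda=a$.
\item[$(iii)$] If $p=2$, every solution with $\lambda=a$ satisfies, for some $c_u>0$,
$$|u(x)|\le C_u\exp\big(-c_u|x|^{1-\frac{N-\alpha}2}\big).$$
\end{itemize}
\end{theorem}

In this range, therefore, the solutions constructed in \cite{LRT} for $\lambda=a$ are square integrable, and the hypothesis of \cite[Proposition 6.1]{LRT} is never satisfied. For $N=3$ and $\alpha=2$, Theorem \ref{th1} covers $\frac53<p<2$ and Theorem \ref{th2} covers $\frac53<p<\frac83$. In particular, the Choquard--Pekar equation has a band edge solution bounded by $Ce^{-c\sqrt{|x|}}$. No assumption is made on the band functions near $a$.

In dimension one, neither theorem extends to its limiting exponent.

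\begin{theorem}\label{th3}
Let $N=1$, assume $(V_1)$, $(V_2)$, and let $a\in\sigma(H)$.
\begin{itemize}
\item[$(i)$] If $p\ge p_*$, there is no nontrivial $H^1$-solution with $\lambda=a$, and every family of nontrivial $H^1$-solutions satisfies $\|u_\lambda\|_{H^1}\to\infty$ as $\lambda\to a^+$. Bifurcation from infinity at $a$ occurs if and only if $p\ge p_*$.
\item[$(ii)$] If $p=2$, there is no nontrivial $H^1$-solution for $\lambda<a$ close to $a$.
\end{itemize}
\end{theorem}

Let us describe the proofs. A solution satisfies $Hu=(\lambda+W)u$ with $W=(I_\alpha\ast|u|^p)|u|^{p-2}$, and $W$ pushes the frequency from $a$ into the gap. For $p=2$ it acts like a repulsive Coulomb tail, which is known to bind states at the bottom of the essential spectrum of a linear operator \cite{GG,HJL}. At an interior edge there is neither a positive quadratic form nor a maximum principle. We replace them by a localized form of the inequality $(H-\lambda)(H-b)\ge0$, familiar from Temple's eigenvalue bound.

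For $p<2$ we deduce a much stronger fact: $W$ is bounded below on all of $\R^N$ by a constant which depends neither on the solution nor on $\lambda-a$ (Proposition \ref{key}). This leaves room to decrease $\lambda$ below $a$, which we do by penalization. The method goes back to del Pino and Felmer \cite{DF}, and was adapted to Choquard equations by Moroz and Van Schaftingen \cite{MS3}. Here it is the linear term that is truncated, at a height determined by $I_\alpha\ast|u|^p$, so that translation invariance is kept.

The paper is organized as follows. Section 2 contains the basic estimates and the critical point theorem. The lower bound for $W$ is proved in Section 3. Theorem \ref{th1} and Corollary \ref{cor} are proved in Section 4, Theorem \ref{th2} in Section 5, and Theorem \ref{th3} in Section 6. Section 7 lists the cases which remain open.

\medskip\noindent We use the following notation:
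\begin{itemize}
\item $|\cdot|_s$ is the norm of $L^s(\R^N)$, and $\int$ stands for $\int_{\R^N}$.
\item $\beta=N-\alpha$, and $\bar p=\frac{2Np}{N+\alpha}\in(2,2^*)$, where $2^*=\frac{2N}{(N-2)_+}$.
\item $\rho=|u|^p$, $K=K_u=I_\alpha\ast\rho$, and $\bar K=(1+|\cdot|)^{-\beta}\ast\rho\le K$.
\item $C,c$ are positive constants which may change from line to line.
\end{itemize}

\section{The functional framework}

Directly from the definitions,
\begin{equation}\label{slow}
\bar K(y)\le(1+|x-y|)^\beta\bar K(x),\qquad \int_{B_R(x)}\rho\le R^\beta K(x),
\end{equation}
\begin{equation}\label{mass}
\Big(\int_{B_R(x)}\rho\Big)^2\le(2R)^{\beta}\int_{B_R(x)}K\rho\le(2R)^\beta J(u).
\end{equation}
Summing \eqref{mass} over dyadic radii gives $\bar K\le CJ(u)^{1/2}$. The identity $I_\alpha=c\,I_{\alpha/2}\ast I_{\alpha/2}$ and the Hardy--Littlewood--Sobolev inequality \cite{LL} give
\begin{equation}\label{HLS}
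|K_u|_{2N/\beta}^2\le CJ(u),\qquad J(u)\le C|u|_{\bar p}^{2p}.
\end{equation}
The same identity gives $\int K_u|v|^p\le J(u)^{1/2}J(v)^{1/2}$. Hence, by H\"older's inequality,
\begin{equation}\label{CS}
\int K_u|u|^{p-1}|v|\le J(u)^{1-\frac1{2p}}J(v)^{\frac1{2p}}.
\end{equation}
We also use the mean value inequality
\begin{equation}\label{mv}
|u(y)|\le C\Big(\ell^{-N}\int_{B_\ell(y)}|u|^p\Big)^{1/p}+\ell^2\sup_{B_\ell(y)}|\Delta u|.
\end{equation}

\subsection{Two a priori estimates}

Fix $\lambda_0\in(a,b)$. Let $\mathcal S$ be the set of all $u\in H^1_{loc}(\R^N)\setminus\{0\}$ with $J(u)<\infty$ such that
\begin{equation}\label{S}
(H-\lambda)u=f:=\widetilde K|u|^{p-2}u,\qquad \tfrac12K_u\le\widetilde K\le K_u,
\end{equation}
for some $\lambda\in[a,\lambda_0]$ and some measurable $\widetilde K$. In this section and the next, unless otherwise indicated, constants depend only on $N,\alpha,p$, $b-a$, $b-\lambda_0$ and an upper bound for $|V-a|_\infty$.

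\begin{lemma}\label{reg}
If $u\in\mathcal S$ and $J(u)\le E$, then $u\in W^{2,s}_{loc}(\R^N)$ for all $s<\infty$, and $|u|_\infty+|K|_\infty\le C(E)$.
\end{lemma}

\begin{proof}
By \eqref{mass}, $u$ is bounded in $L^1$ on unit balls, uniformly in the centre. Let $\eta$ be a cut-off function for such a ball. By \eqref{HLS} we may test \eqref{S} with $\eta^{2m}u$, and we obtain
$$\|\eta^mu\|_{H^1}^2\le E+C_m\int\eta^{2m-2}u^2 .$$
Fix $s\in(2,2^*)$ and put $\vartheta=\frac s{s-1}<2$. For $m$ large, H\"older's inequality bounds the last integral by $C(E)|\eta^mu|_s^\vartheta$. So $u$ is bounded in $H^1$ on unit balls.

Since $p$ is subcritical, we can choose $s_0<2^*$ so large that
$$\frac{2p-2}{s_0}<\frac{2+\alpha}N,\qquad \frac{p-2}{s_0}<\frac2N .$$
On $B_1(x)$ we have $K\le I_\alpha\ast(\rho\chi_{B_2(x)})+C\bar K$. Thus, if $u$ is bounded in $L^s$ on unit balls with $s\ge s_0$, then $f$ is bounded there in $L^t$ whenever $\frac1t>(\frac ps-\frac\alpha N)_++\frac{p-1}s$. By the choice of $s_0$, the interior $W^{2,t}$ estimates decrease $1/s$ by a fixed amount. After finitely many steps $u$ is bounded, and then so are $K$ and $f$.
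\end{proof}

A \emph{cut-off of scale} $s\ge1$ is a function $\eta\in C_c^\infty(\R^N;[0,1])$ with $|\nabla\eta|^2+|D^2\eta|\le C_Ns^{-2}$. The next lemma is the only point of the a priori estimates where the gap is used.

\begin{lemma}\label{gap}
Let $u\in\mathcal S$, let $m\ge2$ be an integer and let $\eta$ be a cut-off of scale $s$. Then, with $C_0=3/(b-\lambda_0)$,
$$\int\eta^{2m}fu\le C_0\int\eta^{2m}f^2+\frac{C_m}{s^2}\int_{\operatorname{supp}\eta}\eta^{2m-4}u^2 .$$
\end{lemma}

\begin{proof}
Put $w=\eta^mu\in H^2(\R^N)$. Since $(t-\lambda)(t-b)\ge0$ for $t\in\sigma(H)$, the spectral theorem gives
$$(b-\lambda)\int w\,(H-\lambda)w\le|(H-\lambda)w|_2^2 .$$
Now $(H-\lambda)w=\eta^mf-h$ with $h=2\nabla(\eta^m)\cdot\nabla u+u\Delta(\eta^m)$, and
$$\int w\,(H-\lambda)w=\int\eta^{2m}fu+\int|\nabla(\eta^m)|^2u^2 .$$
As $fu\geq0$, it follows that $(b-\lambda_0)\int\eta^{2m}fu\le2\int\eta^{2m}f^2+2|h|_2^2$. We estimate $\int\eta^{2m-2}|\nabla u|^2$ by testing \eqref{S} with $\eta^{2m-2}u$. This yields
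$$2|h|_2^2\le\frac{C_m}{s^2}\int_{\operatorname{supp}\eta}\big(\eta^{2m-2}fu+\eta^{2m-4}u^2\big).$$
Finally, $C_ms^{-2}\eta^{2m-2}fu\le\eta^{2m}f^2+C_m^2s^{-4}\eta^{2m-4}u^2$.
\end{proof}

\subsection{A critical point theorem}

Part $(i)$ below is a case of the linking theorem of Kryszewski and Szulkin \cite{KS}. Part $(ii)$ is a case of \cite[Theorem 4.2]{BD}, in the form used in \cite{A,LRT}; the set $\mathcal A$ is a $(PS)_I$-attractor in the terminology of those papers.

\begin{theorem}\label{abs}
Let $X=X^-\oplus X^+$ be an orthogonal decomposition of a separable Hilbert space with $\dim X^+=\infty$, and let
$$\Phi(u)=\tfrac12\|u^+\|^2-\tfrac12\|u^-\|^2-\Psi(u).$$
Assume that $\Psi\in C^1(X,\R)$ is even, nonnegative, Lipschitz on bounded sets and weakly sequentially lower semicontinuous, that $\Psi'$ is weakly sequentially continuous, and that $\Psi(u)=o(\|u\|^2)$ as $u\to0$. Assume also that $\Phi(u)\to-\infty$ as $\|u\|\to\infty$ in $X^-\oplus Y$, for each finite dimensional $Y\subset X^+$.
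\begin{itemize}
\item[$(i)$] For each $\zeta\in X^+\setminus\{0\}$ there is a $(PS)_c$-sequence with $0<c\le\sup\Phi(X^-\oplus\R^+\zeta)$.
\item[$(ii)$] Suppose that for each compact interval $I\subset(0,\infty)$ there is a bounded set $\mathcal A\subset X$ such that $\operatorname{dist}(u_n,\mathcal A)\to0$ for all $(PS)_c$-sequences with $c\in I$, and
$$\inf\{\|u^+-v^+\|:u,v\in\mathcal A,\ u^+\ne v^+\}>0 .$$
Then $\Phi$ has an unbounded sequence of critical values.
\end{itemize}
\end{theorem}

\section{A pointwise estimate for $p<2$}

In this section we assume $(P)$ and put $q=\frac p{2-p}$. Condition $(P)$ and the inequality $p>\frac{N+\alpha}N$ take the form
\begin{equation}\label{q}
2q>N,\qquad\beta(q-1)<2q,\qquad q+1>\frac{2N}\beta .
\end{equation}

\begin{proposition}\label{key}
There is a constant $M_0$ such that every $u\in\mathcal S$ satisfies
$$|u|^{2-p}\le M_0\,K_u\quad\text{in }\R^N .$$
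\end{proposition}

We stress that $M_0$ does not depend on $J(u)$. We begin with a local estimate.

\begin{lemma}\label{loc}
Let $u\in\mathcal S$, $x\in\R^N$, $0<r\le1$ and $k\ge\int(r+|x-z|)^{-\beta}\rho(z)\,dz$. If $r^{2q+\alpha}k^{q-1}\le1$, then $\rho\le Ckr^{-\alpha}$ in $B_r(x)$.
\end{lemma}

\begin{proof}
Let $y_0$ maximize $(2r-|y-x|)^N\rho(y)$ over $\overline{B_{2r}(x)}$. Put $d=2r-|y_0-x|$ and $A=|u(y_0)|$; we may assume that $d,A>0$. Let $\Gamma\ge1$ and $\theta\in(0,\frac14]$ be constants to be chosen, and define $\ell$ by
$$A^p\ell^N=\Gamma r^\beta k .$$
It suffices to prove that $\ell\geq\theta d$, for then $r^N\rho\le d^NA^p\le\theta^{-N}\Gamma r^\beta k$ in $B_r(x)$.

Suppose that $\ell<\theta d$. Then $\rho\le2^NA^p$ in $B_{2\ell}(y_0)$. For $y\in B_\ell(y_0)$ and $|z-y|>\ell$ we have $r+|x-z|\le(1+3r/\ell)|y-z|$. Hence
$$K(y)\le C\ell^\alpha A^p+C(r/\ell)^\beta k\le C\Gamma(r/\ell)^\beta k\qquad\text{in }B_\ell(y_0).$$
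Also $\int_{B_{2r}(x)}\rho\le(3r)^\beta k$ and $|\Delta u|\le C|u|+K|u|^{p-1}$. We apply \eqref{mv} at $y_0$ and divide by $A$:
$$1\le C\Gamma^{-1/p}+C\ell^2+C\Gamma\,\ell^2(r/\ell)^\beta kA^{p-2}.$$
Fix $\Gamma$ so that the first term is at most $\frac12$. Since $A^{p-2}\le(r^\beta k\ell^{-N})^{-1/q}$,
$$\ell^2(r/\ell)^\beta kA^{p-2}\le(\ell/r)^{2-\beta+N/q}\big(r^{2q+\alpha}k^{q-1}\big)^{1/q}\le(2\theta)^{2-\beta+N/q}.$$
The exponent is positive, because $q(\beta-2)<\beta<N$ by \eqref{q}. As $\ell\le2\theta$, we reach a contradiction when $\theta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $M(x)=|u(x)|^{2-p}/K(x)$, so that
$$\rho=M^qK^q,\qquad u^2=MK\rho .$$

\emph{Step 1: $K$ is small where $M$ is large.} If $K(x)\ge1$, we apply Lemma \ref{loc} with $k=K(x)$ and $r^{2q+\alpha}k^{q-1}=1$. It gives $\rho(x)\le Ck^qr^{2q}\le Ck^q$, that is, $M(x)\le C_1$. With $r=1$ and $k=\bar K(x)$, the lemma gives
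\begin{equation}\label{small}
\bar K(x)\le1\quad\Longrightarrow\quad\sup_{B_1(x)}\rho\le C\bar K(x)\ \text{ and }\ K(x)\le C\bar K(x).
\end{equation}
So if $M(x)>C_1$, then $K(x)<1$ and $M(x)^qK(x)^q\le CK(x)$. Equivalently,
\begin{equation}\label{KM}
K(x)\le CM(x)^{-\beta\omega},\qquad\text{where }\ \omega:=\frac q{\beta(q-1)} .
\end{equation}
By \eqref{q} we can fix $\tau$ with $\frac12<\tau<\min\{\omega,q/N\}$. We set
$$\kappa=\min\{2\tau-1,\,2\alpha(\omega-\tau)\},\qquad\nu=q+\tau\big(N+\beta(q+1)\big),$$
and we fix an integer $n$ with $n\kappa\ge\nu$.

\emph{Step 2: choice of a point.} We use a variant of the doubling argument of \cite{PQS}. Let $M(x_0)>C_1$. We claim that there is $x$ with $M(x)\ge M(x_0)$ and
\begin{equation}\label{dbl}
M(y)\le2M(x)\quad\text{whenever }|y-x|\le4^nM(x)^\tau .
\end{equation}
Otherwise there is a sequence $(x_j)$, starting at $x_0$, with $M(x_{j+1})>2M(x_j)$ and $|x_{j+1}-x_j|\le4^nM(x_j)^\tau$. Then $M(x_j)\to\infty$ and $|x_j-x_0|\le CM(x_j)^\tau$. But $K(y)\ge\bar K(0)(1+|y|)^{-\beta}$, so \eqref{KM} gives $M(x_j)^\omega\le C_u(1+|x_j|)$. This is impossible, since $\tau<\omega$.

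From now on we write $M=M(x)$, $k=K(x)$, $L=M^\tau$ and
$$D(t)=\int_{B_t(x)}K\rho .$$
We have to bound $M$, so we may assume that it is large.

\emph{Step 3: an upper bound for $D(L)$.} In $B=B_{4^nL}(x)$, \eqref{slow} and \eqref{KM} give $\bar K\le CL^\beta k\le CM^{-\beta(\omega-\tau)}\le1$. By \eqref{small} and \eqref{slow},
$$\sup_BK\le CL^\beta k\le C,\qquad\int_B\rho\le CL^\beta k .$$
This, together with $K\rho\le(2M)^qK^{q+1}$ in $B$, gives two rough bounds:
\begin{equation}\label{rough}
D(4^nL)\le CM^{-2\beta(\omega-\tau)},\qquad D(4^nL)\le CM^\nu k^{q+1}.
\end{equation}

We improve them by iteration. By Young's inequality,
$$C_0f^2\le C_0(K\rho)^{\frac{2p-2}p}K^{\frac2p}\le\tfrac14K\rho+CK^{q+1},$$
while $fu\ge\frac12K\rho$. For $L\le t\le4^{n-1}L$, Lemma \ref{gap} and \eqref{dbl} therefore give
$$D(t)\le C\int_{B_{2t}(x)}K^{q+1}+\frac C{t^2}\int_{B_{2t}(x)}u^2\le C\int_{B_{2t}(x)}K^{q+1}+CM^{1-2\tau}D(2t).$$
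Write $K=K_1+K_2$ with $K_1=I_\alpha\ast(\rho\chi_{B_{4t}(x)})$. In $B_{2t}(x)$ we have $K_2\le2^\beta k$ and $K_1\le C$. Since $q+1>2N/\beta$, the first inequality in \eqref{HLS}, applied to $u\chi_{B_{4t}(x)}$, gives
$$\int_{B_{2t}(x)}K_1^{q+1}\le C\int K_1^{2N/\beta}\le CD(4t)^{1+\alpha/\beta}\le CM^{-2\alpha(\omega-\tau)}D(4t).$$
In the last step we used the first bound in \eqref{rough}. Altogether,
$$D(t)\le CL^Nk^{q+1}+CM^{-\kappa}D(4t)\qquad(L\le t\le4^{n-1}L).$$
We apply this $n$ times and use the second bound in \eqref{rough}:
\begin{equation}\label{up}
D(L)\le CL^Nk^{q+1}+CM^{\nu-n\kappa}k^{q+1}\le CM^{N\tau}k^{q+1}.
\end{equation}

\emph{Step 4: a lower bound for $D(L)$.} By \eqref{slow} and \eqref{small}, $ck\le K\le Ck$ in $B_1(x)$. Then \eqref{dbl} gives $|u|\le C|u(x)|$ there, and so
$$|\Delta u|\le C|u(x)|+Ck|u(x)|^{p-1}=C(1+M^{-1})|u(x)|\qquad\text{in }B_1(x).$$
Using \eqref{mv} with a small fixed $\ell$, we get $\rho(x)\le C\int_{B_1(x)}\rho$. Hence
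$$D(L)\ge D(1)\ge ck\rho(x)=cM^qk^{q+1}.$$
Comparison with \eqref{up} yields $M^{q-N\tau}\le C$. Since $N\tau<q$, this bounds $M$, and therefore $M(x_0)$.
\end{proof}

\begin{lemma}\label{decay}
Every $u\in\mathcal S$ satisfies \eqref{dec}.
\end{lemma}

\begin{proof}
Constants may now depend on $u$. By Proposition \ref{key}, $g:=\rho/K\le CK^{q-1}$. By \eqref{HLS}, \eqref{q} and Lemma \ref{reg}, $g\in L^s\cap L^\infty$ for some $s\in[1,N/\alpha)$. Hence $|I_\alpha\ast(g\chi_{\{|y|\geq R\}})|_\infty\to0$ as $R\to\infty$. The function $k(R)=\sup_{|x|\ge R}K(x)$ thus satisfies
$$k(2R)\le R^{-\beta}\int_{B_R(0)}\rho+o(1)\,k(R).$$
So if the first term on the right is $O(R^{-e})$, then $k(R)=O(R^{-e})$. By \eqref{mass}, this holds for $e=\beta/2$.

If it holds for some $e\ge\beta/2$, then $\rho=O(|x|^{-qe})$. It then holds for every exponent smaller than $qe-\alpha$ when $qe\le N$, and for the exponent $\beta$ when $qe>N$. By \eqref{q}, $(qe-\alpha)-e\ge(q-1)\frac\beta2-\alpha>0$. After finitely many steps we find $K=O(|x|^{-\beta})$, and Proposition \ref{key} gives \eqref{dec}.
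\end{proof}

\section{Existence of solutions for $\lambda\in(a-\eps_0,b)$}

Let $X=H^1(\R^N)$ and $Q_\lambda(u)=\int|\nabla u|^2+(V-\lambda)u^2$. We also write $Q_\lambda(u,v)$ for the bilinear form. Let $X=X^-\oplus X^+$ be the decomposition given by the parts of $\sigma(H)$ in $(-\infty,a]$ and in $[b,\infty)$. For a fixed $\mu\in(a,b)$ we use the equivalent norm
$$\|u\|^2=Q_\mu(u^+)-Q_\mu(u^-).$$
Translations in $T\Z^N$ are isometries and commute with $u\mapsto u^\pm$.

Put $\delta=\frac{p-1}{4p}$. For $p<2$ and $\eps>0$ we define
$$G(k,t)=\int_0^{|t|}\min\{\eps s,\ \delta ks^{p-1}\}\,ds\qquad(k\ge0,\ t\in\R).$$
For $\eps=0$ we allow every admissible $p$ and put $G=0$. The penalized functional is
$$\Phi(u)=\tfrac12Q_\mu(u)-\Psi(u),\qquad\Psi(u)=\frac1{2p}J(u)-\int G(K_u,u).$$

\begin{lemma}\label{pen}
We have $\Psi\in C^1(X,\R)$ and $\Psi'(u)=\widetilde K_u|u|^{p-2}u$, where $\widetilde K_u=K_u$ if $\eps=0$, and
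\begin{equation}\label{Kt}
\widetilde K_u=K_u-\min\{\eps|u|^{2-p},\delta K_u\}-\delta\,I_\alpha\ast\big(|u|^p-(\delta K_u/\eps)^q\big)_+
\end{equation}
if $\eps>0$. Moreover, $\frac12K_u\le\widetilde K_u\le K_u$ and
\begin{equation}\label{AR}
\frac{J(u)}{4p}\le\Psi(u)\le\frac{J(u)}{2p},\qquad\Phi(u)-\tfrac12\langle\Phi'(u),u\rangle\ge\delta J(u).
\end{equation}
Finally, $\Psi$ is weakly sequentially lower semicontinuous and $\Psi'$ is weakly sequentially continuous.
\end{lemma}

\begin{proof}
We treat $\eps>0$; for $\eps=0$ the terms involving $G$ are absent. The function $G$ is of class $C^1$, with $0\le G\le\frac\delta pk|t|^p$ and
$$\partial_tG=\min\{\eps|t|^{2-p},\delta k\}|t|^{p-2}t,\qquad\partial_kG=\frac\delta p\big(|t|^p-(\delta k/\eps)^q\big)_+ .$$
Extend $G$ as an odd function of $k$. Since $|\partial_tG|\le\delta|k||t|^{p-1}$ and $|\partial_kG|\le\frac\delta p|t|^p$, the functional $(k,u)\mapsto\int G(k,u)$ is $C^1$ on $L^{2N/\beta}\times L^{\bar p}$. The map $u\mapsto K_u$ is $C^1$ from $L^{\bar p}$ to $L^{2N/\beta}$. The chain rule and the symmetry of $I_\alpha$ give \eqref{Kt}.

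In particular, $(1-2\delta)K_u\le\widetilde K_u\le K_u$ and $\frac{1-2\delta}{2p}J\le\Psi\le\frac1{2p}J$. This implies the stated bounds, because $\delta<\frac14$ and $\frac{1-2\delta}2-\frac1{2p}=\delta$.

Let $t=\frac{2N}{N+\alpha}$. If a sequence $(g_n)$ is bounded in $L^t$ and converges to $g$ in $L^t_{loc}$, then $I_\alpha\ast g_n\to I_\alpha\ast g$ in $L^{2N/\beta}_{loc}$. This follows from the Hardy--Littlewood--Sobolev inequality and the fact that $I_\alpha\in L^{2N/\beta}$ outside the unit ball. Now let $u_n\rightharpoonup u$ in $X$. We apply this remark first to $|u_n|^p$, and then to the positive part in \eqref{Kt}, which is dominated by $|u_n|^p$. It follows that $K_{u_n}\to K_u$ and $\widetilde K_{u_n}\to\widetilde K_u$ in $L^{2N/\beta}_{loc}$. So $\Psi'(u_n)$, which is bounded by \eqref{CS}, converges weakly to $\Psi'(u)$. Lower semicontinuity follows from Fatou's lemma, as $\frac1{2p}k|t|^p-G(k,t)\ge0$ for $k\geq0$.
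\end{proof}

\begin{proposition}\label{ex}
The functional $\Phi$ has infinitely many geometrically distinct critical points. One of its nontrivial critical points satisfies $J(u)\le E_0$, with $E_0$ independent of $\mu$ and $\eps$.
\end{proposition}

\begin{proof}
\emph{Step 1: geometry.} By Lemma \ref{pen}, \eqref{HLS} and \eqref{CS},
\begin{equation}\label{Psi}
|\langle\Psi'(u),v\rangle|\le CJ(u)^{1-\frac1{2p}}|v|_{\bar p}\le C\|u\|^{2p-1}|v|_{\bar p}.
\end{equation}
Let $Y\subset X^+$ be finite dimensional. Suppose that $u_n\in X^-\oplus Y$, $\|u_n\|\to\infty$ and $\Phi(u_n)\ge-C$. Then $v_n=u_n/\|u_n\|$ satisfies $\|v_n^+\|^2\ge\frac12-o(1)$, so a subsequence has a weak limit $v\neq0$. By \eqref{AR} and Fatou's lemma,
$$\Phi(u_n)\le\tfrac12\|u_n\|^2-\tfrac1{4p}\big(J(v)-o(1)\big)\|u_n\|^{2p}\to-\infty,$$
a contradiction. Thus Theorem \ref{abs} applies to $\Phi$.

\emph{Step 2: Palais--Smale sequences.} Let $(u_n)$ be a $(PS)_c$-sequence, with $c$ in a compact interval $I\subset(0,\infty)$. By \eqref{AR}, $\delta J(u_n)\le c+o(1)(1+\|u_n\|)$. Testing $\Phi'(u_n)$ with $u_n^+-u_n^-$ gives $\|u_n\|\le o(1)+CJ(u_n)^{1-\frac1{2p}}$. Hence $\limsup\|u_n\|\le C(I)$. The same test shows that nontrivial critical points are bounded away from $0$.

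We claim that, along a subsequence, there are $l\le l(I)$ nontrivial critical points $v_j$ and points $z_{j,n}\in T\Z^N$ such that $u_n(\cdot+z_{j,n})\rightharpoonup v_j$ and
\begin{equation}\label{split}
r_n:=u_n-\sum_{j=1}^lv_j(\cdot-z_{j,n})\to0\quad\text{in }X .
\end{equation}
We start with $l=0$ and proceed inductively, keeping $r_n(\cdot+z_{j,n})\rightharpoonup0$ for $j\le l$. Suppose that $r_n(\cdot+z_n)\rightharpoonup v\ne0$ along a subsequence, for some $z_n\in T\Z^N$. Then $|z_n-z_{j,n}|\to\infty$ for $j\le l$. So $v$ is also the weak limit of $u_n(\cdot+z_n)$, and it is a critical point. Adding it to the sum decreases $\|r_n\|^2$ by $\|v\|^2+o(1)$. Hence the process stops after at most $l(I)$ steps.

At that stage $r_n(\cdot+z_n)\rightharpoonup0$ for every sequence $z_n\in T\Z^N$, and the same is then true of $r_n^\pm$. By Lions' lemma \cite[Lemma 1.21]{W}, $|r_n^\pm|_{\bar p}\to0$. Now \eqref{Psi} gives
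$$\|r_n\|^2=\Big\langle\Psi'(u_n)-\sum_j\Psi'\big(v_j(\cdot-z_{j,n})\big),\,r_n^+-r_n^-\Big\rangle+o(1)\to0 .$$
This proves \eqref{split}. Since $c>0$, we have $l\ge1$. By Fatou's lemma, $\delta J(v_1)\le c$.

\emph{Step 3: a uniform bound for the linking level.} Fix $\phi\in C_c^\infty(\R^N)$ with $Q_a(\phi)>0$. Then $A:=Q_a(\phi^+)>B:=-Q_a(\phi^-)\ge0$. We have $\Phi\le\frac12Q_a-\frac1{4p}J$.

Let $u=v+s\phi^+$ with $v\in X^-$, $s\ge0$ and $\Phi(u)\ge0$. Then $-Q_a(v)\le s^2A$. We apply the Cauchy--Schwarz inequality to $-Q_a$ on $X^-$, and then \eqref{mass}:
$$s\big(A-\sqrt{AB}\big)\le Q_a(u,\phi)=\int u\,(H-a)\phi\le C_\phi J(u)^{\frac1{2p}} .$$
Therefore $\Phi(u)\le\frac12As^2-c_\phi s^{2p}$, which is bounded above independently of $s$, $\mu$ and $\eps$. Theorem \ref{abs}$(i)$ and Step 2 give the second assertion.

\emph{Step 4: multiplicity.} We argue as in \cite{CZR,BD}. Suppose that there are only finitely many orbits of critical points, and let $\mathcal F=-\mathcal F$ be a finite set of representatives. Given $I$, let $\mathcal A$ be the set of sums of at most $l(I)$ lattice translates of elements of $\mathcal F$. By Step 2, $\operatorname{dist}(u_n,\mathcal A)\to0$ for every $(PS)_c$-sequence with $c\in I$.

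If the infimum in Theorem \ref{abs}$(ii)$ were zero, there would be nonzero functions $w_n\to0$, each a sum of at most $2l(I)$ lattice translates of functions $v^+$, $v\in\mathcal F$. Along a subsequence, the terms can be grouped so that each group sums to a translate of a fixed function, and the groups move apart from each other. Taking weak limits of translates of $w_n$, we see that all these functions vanish. So $w_n=0$, which is false.

Hence $\Phi$ has infinitely many critical values, which contradicts the finiteness of $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For $\lambda\in(a,b)$ we apply Proposition \ref{ex} with $\mu=\lambda$ and $\eps=0$, and Lemma \ref{decay} with $\lambda_0=\lambda$.

Now let $M_0$ be given by Proposition \ref{key} for $\lambda_0=\frac{a+b}2$, and put $\eps_0=\delta/M_0$. Given $\lambda\in(a-\eps_0,a]$, choose $\mu\in(a,\lambda_0]$ such that $\eps:=\mu-\lambda\le\eps_0$. Every nontrivial critical point $u$ of $\Phi$ satisfies
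$$(H-\mu)u=\widetilde K_u|u|^{p-2}u,$$
so $u\in\mathcal S$. By Proposition \ref{key}, $\eps|u|^{2-p}\le\delta K_u$ everywhere. Thus \eqref{Kt} reduces to $\widetilde K_u=K_u-\eps|u|^{2-p}$, and
$$(H-\mu)u=K_u|u|^{p-2}u-\eps u .$$
This is \eqref{C} with $\lambda=\mu-\eps$. Proposition \ref{ex} and Lemma \ref{decay} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $H_0=-\Delta+V_0$. Take a smooth partition of unity $\sum_j\chi_j^2=1$ of scale $T$, whose supports have diameter at most $T/2$. For $T$ large, $H$ agrees on each support with a translate of $H_0$. For $t\le0$ and $w\in H^2(\R^N)$, it follows that
$$\operatorname{dist}(t,\sigma(H_0))^2|w|_2^2\le\sum_j|(H-t)(\chi_jw)|_2^2\le2|(H-t)w|_2^2+CT^{-2}\|w\|_{H^1}^2 .$$
Applying this to Weyl sequences, we see that $\sigma(H)\cap(-\infty,0]$ lies within distance $d_T=C/T$ of $\sigma(H_0)$.

If $\lambda\notin\sigma(H)$, Theorem \ref{th1} applies directly. If $\lambda\in\sigma(H)$ and $\lambda\le\Lambda$, then $|\lambda-e|\le d_T$ for one of the finitely many eigenvalues $e\le\Lambda/2$ of $H_0$. Fix $g>0$ such that, for each of them, $(e,e+3g)$ does not meet $\sigma(H_0)$. For $T$ large, $(V_2)$ holds with $a=e+d_T$ and $b=a+g$. The corresponding $\eps_0$ can be taken independent of $T$. So $\lambda\in(a-\eps_0,a]$ as soon as $2d_T<\eps_0$.
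\end{proof}

\section{The case $\lambda=a$: existence of $H^1$-solutions}

\begin{lemma}\label{lim}
Let $p$ be any admissible exponent. Let $u_n$ be nontrivial solutions with $\lambda=\lambda_n\to a^+$, bounded in $H^1(\R^N)$. Up to translations and along a subsequence, they converge weakly to a nontrivial solution with $\lambda=a$.
\end{lemma}

\begin{proof}
For $n$ large, $Q_{\lambda_n}\ge c\|\cdot\|_{H^1}^2$ on $X^+$. Testing the equation with $u_n$ and with $u_n^+$, and using \eqref{CS}, we get
$$J(u_n)=Q_{\lambda_n}(u_n)\le Q_{\lambda_n}(u_n^+)\le CJ(u_n)^{1-\frac1{2p}}Q_{\lambda_n}(u_n^+)^{\frac12}.$$
So $J(u_n)\le CJ(u_n)^{2-1/p}$, and $J(u_n)\ge c$. By \eqref{HLS} and Lions' lemma, suitable lattice translates of $u_n$ have a nonzero weak limit. It solves \eqref{C} with $\lambda=a$ by Lemma \ref{pen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Part $(ii)$ follows from $(i)$, Proposition \ref{ex} with $\eps=0$, and Lemma \ref{lim}. To prove $(i)$, let $u\ne0$ be a solution with $\lambda\in[a,\lambda_0]$ and $J(u)\le E$. It suffices to bound $|u|_2$. Indeed, testing with $\eta^2u$ and letting $\eta\to1$ then gives $|\nabla u|_2^2\le C|u|_2^2+2E$.

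Under $(P)$, Proposition \ref{key} gives at once
$$\int u^2\le M_0\int K|u|^p\le M_0E .$$

Now let $2\le p<p_*$, so that $\beta<2$. In what follows constants may depend on $E$. By Lemma \ref{reg}, $K\le Cr^\alpha+Cr^{-\beta}\bar K$ for all $r\in(0,1]$. So there is $\kappa>0$ such that $C_0K|u|^{p-2}\le\frac12$ outside the set $Z=\{\bar K\ge\kappa\}$. If $\eta$ is a cut-off of scale $s$ supported outside $Z$, Lemma \ref{gap} gives
\begin{equation}\label{out}
\int\eta^{2m}K\rho\le\frac{C_m}{s^2}\int_{\operatorname{supp}\eta}\eta^{2m-4}u^2 .
\end{equation}

The set $Z$ is not empty. Otherwise \eqref{out}, H\"older's inequality and \eqref{mass} would give, as $R\to\infty$,
$$\int_{B_R(0)}K\rho\le CR^{-2+N(1-\frac2p)+\frac\beta p}=CR^{N-2-\frac{N+\alpha}p}\to0 .$$
By \eqref{slow}, $K\ge2^{-\beta}\kappa$ within distance $1$ of $Z$. In view of \eqref{HLS}, $Z$ is therefore covered by balls $B_2(z_1),\dots,B_2(z_n)$ with $z_i\in Z$ and $n\le C$. Put $d(x)=\min_i|x-z_i|$. If $R:=d(x)/4\ge2$, then $B_{2R}(x)$ does not meet $Z$, and \eqref{slow} gives
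$$K\ge cR^{-\beta}\quad\text{in }B_{2R}(x).$$

\emph{The case $p>2$.} Take $\eta$ of scale $R$, equal to $1$ in $B_R(x)$ and supported in $B_{2R}(x)$. Choose $m$ with $(m-2)p\ge2m$. By \eqref{out} and H\"older's inequality,
$$\int\eta^{2m}\rho\le CR^{\beta-2+N(1-\frac2p)}\Big(\int\eta^{2m}\rho\Big)^{2/p}.$$
With $\gamma=\frac{2-\beta}{p-2}$, this gives $\int_{B_R(x)}\rho\le CR^{N-p\gamma}$. Hence
\begin{equation}\label{KO}
\int_{B_R(x)}u^2\le CR^{N-2\gamma}.
\end{equation}
The condition $p<p_*$ is equivalent to $2\gamma>N$.

\emph{The case $p=2$.} For $s\ge1$ and $t+s\le2R$, \eqref{out} gives
$$\int_{B_t(x)}u^2\le CR^\beta s^{-2}\int_{B_{t+s}(x)}u^2 .$$
Choose $s=C'R^{\beta/2}$ so that the factor is at most $e^{-1}$. Iterating $\lfloor R/s\rfloor$ times from $t=R$, we obtain
\begin{equation}\label{Ag}
\int_{B_R(x)}u^2\le CR^N\exp\big(-cR^{1-\beta/2}\big).
\end{equation}

For $j\ge3$, the set $\{2^j\le d<2^{j+1}\}$ is covered by at most $Cn$ of the balls $B_{d(x)/4}(x)$ centred in it. On the set $\{d<8\}$, which has bounded measure, $|u|\le C$. Summing \eqref{KO} or \eqref{Ag} over $j$ gives $|u|_2\le C$, which proves $(i)$. Part $(iii)$ follows from \eqref{Ag} and interior estimates, since $|\Delta u|\le C|u|$.
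\end{proof}

\section{Bifurcation from infinity when $N=1$}

In this section we prove Theorem \ref{th3}. For Floquet theory we refer to \cite{E}.

\begin{proof}[Proof of $(i)$]
Let $p\ge4+2\alpha$, and suppose that $u\in H^1(\R)\setminus\{0\}$ solves \eqref{C} with $\lambda=a$. Put $W=K|u|^{p-2}$ and $f=Wu$. Then $u\in H^2(\R)$, and $u$, $u'$ and $W$ tend to $0$ at infinity. By Lemma \ref{gap}, $\int_R^{2R}K\rho=o(R^{-2})$ as $R\to\infty$. Also $\int_R^{2R}K\le CR^\alpha|\rho|_1$. Hence
$$\int_R^{2R}W\le\Big(\int_R^{2R}K\rho\Big)^{1-\frac2p}\Big(\int_R^{2R}K\Big)^{\frac2p}=o\big(R^{-2+\frac{4+2\alpha}p}\big),$$
and therefore
\begin{equation}\label{Hille}
\int_x^\infty W=o(1/x)\qquad\text{as }x\to\infty .
\end{equation}

Since $a$ is a band edge, the equation $(H-a)v=0$ has solutions $\psi$ and $\kappa x\psi+\xi$ with Wronskian $1$, where $\psi,\xi$ are $2T$-periodic and $\kappa\in\R$. Put
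$$A=u(\kappa\psi+\xi')-u'\xi,\qquad B=u'\psi-u\psi'.$$
These functions tend to $0$ at infinity, and a direct computation gives
$$u=A\psi+B\xi,\qquad A'=\kappa B+\xi f,\qquad B'=-\psi f .$$
Let $S(x)=\sup_{y\ge x}|u(y)|$ and $A^*(x)=\sup_{y\ge x}|A(y)|$. By uniqueness for linear differential equations, $S(x)>0$ for all $x$. By \eqref{Hille}, $\sup_{y\ge x}|B(y)|=o(S(x)/x)$. So $S(x)\le CA^*(x)$ for $x$ large, and the equation for $A$ gives
$$\sup_{x\le y\le2x}|A(y)-A(x)|=o(A^*(x)).$$
It follows that $A^*(2x)\ge(1-o(1))A^*(x)$, and hence $xA^*(x)^2\to\infty$. There are arbitrarily large $x$ with $|A(x)|=A^*(x)$. For such $x$ we have $u=A(x)(\psi+o(1))$ on $[x,2x]$, so that
$$\int_x^{2x}u^2\ge cxA^*(x)^2\to\infty .$$
This contradicts $u\in L^2(\R)$.

By Lemma \ref{lim}, nontrivial $H^1$-solutions must therefore blow up in $H^1(\R)$ as $\lambda\to a^+$. Proposition \ref{ex} provides such solutions with bounded $J$, so bifurcation from infinity occurs. For $p<p_*$ it is excluded by Theorem \ref{th2}.
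\end{proof}

\begin{proof}[Proof of $(ii)$]
We use the classical argument for perturbations of bounded variation, see \cite{St}. Let $p=2$ and let $u\in H^1(\R)$ be a solution. Write $I_\alpha=k_1+k_2$ with $k_1\in L^1$, $k_2'\in L^1$ and $k_2\to0$ at infinity. Then $K\to0$ at infinity, and $K'=k_1\ast(u^2)'+k_2'\ast u^2\in L^1(\R)$.

If $\lambda<a$ is close to $a$, the Floquet multipliers are non-real and of modulus one for all $\nu$ near $\lambda$. Let $\phi_\nu$ be a corresponding Floquet solution of $H\phi=\nu\phi$, depending smoothly on $\nu$. The expression $|u'\phi_\nu-u\phi_\nu'|^2$ is a positive definite quadratic form in $(u,u')\in\R^2$. Its coefficients are periodic in $x$ and smooth in $\nu$, and it is constant along solutions of $Hv=\nu v$.

For $x$ large, let $F(x)$ be its value at $\nu=\lambda+K(x)$. Since $Hu=(\lambda+K)u$, only the derivative in $\nu$ contributes to $F'$. Thus $|F'|\le C|K'|F$. If $u\ne0$, then $F$ has a positive limit at infinity, which is impossible for $u\in H^1(\R)$.
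\end{proof}

\section{Final remarks}

Periodicity was not used in Proposition \ref{key}, in Lemma \ref{decay}, or in parts $(i)$ and $(iii)$ of Theorem \ref{th2}. These results hold for every bounded potential satisfying $(V_2)$.

Theorems \ref{th2} and \ref{th3} settle the question of bifurcation from infinity at $a$ completely when $N=1$. For $N\ge2$ two cases remain open: $\alpha\ge N-2$ with $p\ge p_*$, and $\alpha<N-2$ with $p$ outside the range $(P)$. In particular, we have not proved that $p_*$ is sharp in higher dimensions. The argument of Section 6 does not extend, because it rests on the fact that an ordinary differential equation has a two-dimensional space of solutions.

Finally, Theorem \ref{th1} provides solutions for each $\lambda$ separately. We do not know whether they lie on continuous branches, nor how far into the band they exist for a general potential.

\end{document}
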